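\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{notation}{Notation}[section]}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\def\cqfd{\hfill $\blacksquare$ \medskip}

\begin{document}

\title{UNIFORM SUBTREES OF A TRANSITIVE GRAPH\\ NEED NOT GROW.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be uniformly distributed among the subtrees of a transitive graph that have $n$ vertices and contain a given root. Lyons, Peled and Schramm asked whether $T_{n+1}$ always dominates $T_n$ stochastically. We show that it does not, even when trees are compared only up to isomorphism. On the ladder, domination fails for all large $n$. On the product of an arbitrary infinite transitive graph with a large complete graph $K_m$, it fails for a set of $n$ of positive lower density. For these products we also find the scaling limit of $T_n$ when $n$ is of order $\sqrt{m\log m}$. It consists of finitely many Brownian trees of equal mass, whose number jumps at explicit thresholds. Across each threshold, every coupling fails to nest the trees with probability close to one.
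\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph with a root $o$. A {\it subtree} of $G$ is a subgraph, not necessarily induced, that is a tree. Denote by $T_n$ a random variable that is uniform on the subtrees with $n$ vertices containing $o$. This is the lattice tree model of branched polymers; we refer to Fredes and Marckert \cite{FM} for a survey of random subtrees and of their simulation.

Luczak and Winkler \cite{LW} proved that if $G$ is the rooted $d$-ary tree, then the sequence $(T_n;n\geq 1)$ can be produced by adding one leaf at a time. Letting $d$ go to infinity gives the same property for uniform rooted labelled trees, considered up to isomorphism. Lyons, Peled and Schramm \cite{LPS} used this fact to show that Poisson Galton-Watson trees conditioned to survive increase with their parameter. Following them, for two random rooted trees we write $T\preceq T'$ if they can be coupled so that a.s.\ there is a root preserving isomorphism from $T$ onto a subtree of $T'$. Among the open questions that close \cite{LPS} is the following one: {\it if $G$ is vertex-transitive, is it true that}
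\begin{equation}\label{question}
T_n\preceq T_{n+1}\,,\qquad n\geq 1\ ?
\end{equation}
Note that (\ref{question}) is weaker than the existence of a coupling in which $T_n\subset T_{n+1}$ as subgraphs of $G$.

The aim of this paper is to answer this question in the negative, in three ways. {\it Firstly}, Theorem \ref{ladder} asserts that on the ladder $\bZ\times\{0,1\}$, which is a planar Cayley graph of degree three, (\ref{question}) fails for all sufficiently large $n$.

{\it Secondly}, no assumption on the large-scale geometry of $G$ can ensure (\ref{question}). Let $H$ be any infinite connected transitive graph of finite degree, and let $G_m$ be the Cartesian product of the complete graph $K_m$ with $H$. Theorem \ref{density} asserts that for every sufficiently large $m$, the set of integers $n$ for which (\ref{question}) fails on $G_m$ has positive lower density. Thus every quasi-isometry class of infinite transitive graphs contains counterexamples. In particular there are counterexamples among the Cayley graphs of $\bZ^d\times\bZ/m\bZ$, for every $d\geq1$.

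{\it Thirdly}, the failure is not confined to events of small probability. Set $x_k=3k(k+1)/2$ and let $m$ and $n$ go to infinity in such a way that
$$\frac{n^2}{m\log m}\longrightarrow x\in(x_{k-1},x_k).$$
Theorem \ref{phases} asserts that $T_n$ then meets exactly $k$ copies of $K_m$, and that $n^{-1/2}T_n$ converges to a real tree made of $k$ Brownian trees of mass $1/k$, glued along a uniform subtree of $H$ with $k$ vertices. The scaling limit is therefore discontinuous at each $x_k$, which growth by leaves does not allow. More precisely, take $n_\pm=\lfloor(1\pm\eta)\sqrt{x_km\log m}\rfloor$ with $\eta$ small. Theorem \ref{jump} asserts that, whatever the couplings,
$$\limsup_{m\to\infty}\ \bP\big(T_{n_-}\mbox{ is isomorphic to a subtree of }T_{n_+}\big)\leq C_k\sqrt\eta .$$
Our results do not cover the nearest-neighbour lattice $\bZ^d$, $d\geq 2$, for which we do not know whether (\ref{question}) holds.

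Let us discuss earlier work. The closest negative result is due to Janson \cite{Ja}, who found an offspring distribution whose size-conditioned Galton-Watson trees cannot be nested. His example relies on the freedom to choose the offspring weights, and there is no such freedom in (\ref{question}). On the positive side, Fleurat \cite{Fl} extended the theorem of Luczak and Winkler to log-concave offspring distributions. Caraceni and Stauffer \cite{CS} obtained growth schemes for planar maps, and Caraceni, Curien, Fleurat and Twigt \cite{CCFT} found the scaling limit of a nested sequence of uniform binary trees. All these results concern models with a recursive description by trees, whereas our examples exploit the self-avoidance of $T_n$ in a graph with cycles. Two of our tools are borrowed. Counting subtrees of a graph of large degree through embeddings of labelled trees is standard (see Penrose \cite{Pe} and Borgs, Chayes, van der Hofstad and Slade \cite{BCHS}). The insertion argument in Lemma \ref{occup} is a crude form of Kesten's ratio argument for self-avoiding walks \cite{Ke}.

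The paper is divided as follows. Section \ref{discrete} contains the notation, a necessary condition for (\ref{question}) and an estimate on labelled trees. The ladder is treated in Section \ref{secladder}. In Section \ref{products} we obtain the scaling limit on $G_m$ (Subsection \ref{secphases}) and we deduce the bound on couplings (Subsection \ref{secjump}). In Section \ref{large} we fix $m$ and let $n$ go to infinity.

\section{Discrete trees}\label{discrete}

\subsection{Basic definitions and a necessary condition.}

From now on $G$ is infinite, connected, simple, locally finite and vertex-transitive. The {\it size} of a tree is its number of vertices. We denote by $a_n$ the number of subtrees of size $n$ containing $o$, and by $c_\ell$ the number of self-avoiding walks $\gamma=(\gamma_0,\ldots,\gamma_\ell)$ with $\gamma_0=o$.

The sequence $(a_n)$ is non-decreasing. Indeed, fix an infinite self-avoiding path starting at $o$. Given a subtree, take the last vertex of the path that belongs to it and attach the next one as a leaf. This map is injective.

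Let $\cE_\ell$ be the class of rooted trees that have at most one vertex at each of the heights $1,\ldots,\ell$. For $j\geq 1$, denote by $B(\ell,j)$ the number of subtrees of size $\ell+j$, rooted at $o$, that belong to $\cE_\ell$. Such a subtree is the same thing as a self-avoiding walk $\gamma$ with $\ell$ steps, together with a subtree of size $j$ that contains $\gamma_\ell$ and no other vertex of $\gamma$. We call the latter the {\it crown}.

\begin{lemma}\label{necessary}
Let $1\leq i<j$. If $T_n\preceq T_{n+1}$ for all $\ell+i\leq n<\ell+j$, then
$$\frac{B(\ell,j)}{a_{\ell+j}}\leq\frac{B(\ell,i)}{a_{\ell+i}}\,.$$
\end{lemma}

\noindent{\bf Proof:} A root preserving embedding of trees preserves heights. So a tree that embeds in an element of $\cE_\ell$ belongs to $\cE_\ell$, and $T_n\preceq T_{n+1}$ implies $\bP(T_{n+1}\in\cE_\ell)\leq\bP(T_n\in\cE_\ell)$. \cqfd

\subsection{Labelled trees.}

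We use two forms of Cayley's formula (see \cite{Mo}). There are $n^{n-2}$ trees on $n$ labelled vertices. A spanning forest with $k$ components of sizes $n_1,\ldots,n_k$ is contained in $n^{k-2}n_1\cdots n_k$ of them. We set
$$\beta(i)=\frac{i^{i-1}e^{-i}}{i!}\,,\qquad i\geq 1 .$$
This is the Borel distribution, so $\sum_i\beta(i)=1$. The sequence $\beta$ is decreasing, and Stirling's formula gives
\begin{equation}\label{borel}
e^{-1}i^{-3/2}\leq\beta(i)\leq i^{-3/2}\qquad{\rm and}\qquad\sum_{i\geq s}\beta(i)\leq 2s^{-1/2},\quad s\geq1 .
\end{equation}
A {\it side} of a tree is one of the two components obtained by deleting an edge.

\begin{lemma}\label{sides}
Let $\tau_N$ be a uniform tree on $N$ labelled vertices and let $u\in(0,1)$. There is a constant $C(u)$ such that for $0<\eta\leq\min(u,1-u)/8$,
$$\limsup_{N\to\infty}\ \bP\big(\tau_N\mbox{ has a side with size in }[(u-\eta)N,(u+\eta)N]\big)\leq C(u)\sqrt\eta .$$
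\end{lemma}

\noindent{\bf Proof:} Call {\it branches} of a rooted tree the components obtained by deleting the root. In a uniform rooted labelled tree of size $i$, the mean number of branches of size $i-t$ is
$$\binom it\frac{t^{t-1}(i-t)^{i-t-1}}{i^{i-1}}=\frac{\beta(t)\beta(i-t)}{\beta(i)}\geq\beta(t).$$
At most one branch has size $\geq i/2$. Thus for any integer $0\leq s\leq i/2$,
\begin{equation}\label{branch}
\bP(\mbox{all branches have size}<i-s)\leq 1-\sum_{t=1}^s\beta(t)\leq 2(s+1)^{-1/2}.
\end{equation}

Set $i_0=\lceil(u-\eta)N\rceil$. If $\tau_N$ has a side with size in the given interval, take one that is minimal for inclusion, and root it at the endpoint of the deleted edge. Its size is $i=i_0+s$ with $0\leq s\leq2\eta N\leq i/2$. Its branches are also sides of $\tau_N$, so by minimality they all have size $<i_0$.

The mean number of sides of size $i$ in $\tau_N$ is
$$\binom Ni\frac{i^{i-1}(N-i)^{N-i-1}}{N^{N-2}}=N\,\frac{\beta(i)\beta(N-i)}{\beta(N)}\leq C'(u)N^{-1/2},$$
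and all rooted labelled trees of size $i$ contribute equally to it. By (\ref{branch}), the probability in the statement is at most $2C'(u)N^{-1/2}\sum_{0\leq s\leq 2\eta N}(s+1)^{-1/2}$, which gives the result. \cqfd

\section{The ladder.}\label{secladder}

In this section $G$ is the Cartesian product $\bZ\times\{0,1\}$. It consists of two {\it rails}, and the two vertices of each {\it column} $\{i\}\times\{0,1\}$ are joined by a {\it rung}.

\begin{theorem}\label{ladder}
On the ladder, $T_n\preceq T_{n+1}$ fails for all sufficiently large $n$.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{necessary}, it is enough to show that
\begin{equation}\label{twolimits}
\lim_{n\to\infty}\frac{a_{n+1}}{a_n}\ <\ 2.315\ <\ \lim_{\ell\to\infty}\frac{B(\ell,4)}{B(\ell,3)}\,.
\end{equation}

Let us prove the first inequality. Denote by $t_n$ the number of subtrees of size $n$ up to translation along the rails, so that $a_n=nt_n/2$. Read a subtree column by column from the left. Each column that it meets is in one of three states:
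\begin{enumerate}
\item[(1)] it contains one vertex of the subtree;
\item[(2)] it contains two, which are connected in the part read so far;
\item[(3)] it contains two, which are not connected in that part.
\end{enumerate}
If a single rail edge leads to the next column, then that column can be put in each of the three states in exactly one way. There is one choice for this edge from state (1), two from state (2) and none from state (3). If both rail edges are used from state (2), then the next rung is forbidden. If both are used from state (3), it is optional. With a weight $z$ per vertex, the transfer matrix is thus
$$M(z)=\begin{pmatrix}z&z^2&z^2\\2z&3z^2&2z^2\\0&z^2&z^2\end{pmatrix},\qquad
\sum_{n\geq 1}t_nz^n=(2z,z^2,z^2)\,(I-M(z))^{-1}\begin{pmatrix}1\\1\\0\end{pmatrix}.$$
This matrix is irreducible, and its diagonal entry $z$ rules out periodicity. By Perron-Frobenius theory (see \cite{FS}, Section V.6), $t_n\sim C\lambda^n$ with $C>0$, where $1/\lambda$ is the positive value of $z$ at which $M(z)$ has spectral radius $1$. For the column vector $v=(0.406,\,1,\,0.23)$, the entries of $M(0.432)v$ are smaller than $0.405$, $0.997$ and $0.2296$. Hence the spectral radius of $M(0.432)$ is less than $1$, and $\lambda<1/0.432<2.315$.

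\medskip

We now prove the second inequality. Call a self-avoiding walk from $o$ {\it open} if its last step enters a column not visited before, and let $h_\ell$ be the number of open walks with $\ell$ steps. An open walk is obtained from a shorter one by a rail step, or by a rung and a rail step, except for the boundedly many walks that have just turned back past their starting column. So $h_\ell-h_{\ell-1}-h_{\ell-2}$ is non-negative and bounded, which implies
$$h_\ell\sim C'\omega^{-\ell},\qquad{\rm where}\quad C'>0\quad{\rm and}\quad\omega=\frac{\sqrt5-1}2\,.$$
Say that an open walk {\it has room $s$} if, on the rail that does not contain its endpoint, the $s$ vertices just behind the last column are unvisited. When $\ell\geq s+1$, this means that each of the last $s+1$ steps enters a new column. Exactly $h_{\ell-s}$ open walks with $\ell$ steps have this property.

Next, consider the subtrees of size $i$ of the half-ladder $\{0,1,2,\ldots\}\times\{0,1\}$ that contain $(0,0)$. Let $f_i$ be the number of those that avoid $(0,1)$ and let $g_i$ be the number of those that contain it. By inspection,
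$$(f_1,f_2,f_3,f_4)=(1,1,2,4)\qquad{\rm and}\qquad(g_1,g_2,g_3,g_4)=(0,1,2,6),$$
where $g_4$ includes the four spanning trees of the first square.

Fix $j$ and let $\ell$ be large. Cut a walk with $\ell$ steps at the last time it enters a new column. The first part is open, and there are three possibilities for the rest.
\begin{enumerate}
\item[(a)] The rest is empty. The crown is a subtree of the half-ladder ahead. If it contains both vertices of the last column, it may be extended backwards by a path of $s$ vertices, which requires room $s$.
\item[(b)] The rest is the rung. The crown is a subtree of the half-ladder ahead that avoids the other end of the rung, extended backwards by a path of $s\geq0$ vertices.
\item[(c)] The rest is the rung followed by $s\geq1$ steps backwards. Except for boundedly many walks, which end near their starting column, the crown is a path and it requires room $s+j-1$.
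\end{enumerate}
Consequently,
$$B(\ell,j)=f_jh_\ell+\sum_{s=0}^{j-1}g_{j-s}h_{\ell-s}+\sum_{s=0}^{j-1}f_{j-s}h_{\ell-1-s}+\sum_{1\leq s<(\ell-j)/2}h_{\ell-2s-j}+O(1).$$
Since $\omega+\omega^2=1$, we get
\begin{align*}
\lim_{\ell\to\infty}B(\ell,3)/h_\ell&=2+(2+\omega)+\omega(2+\omega+\omega^2)+\omega^4=6+\omega,\\
\lim_{\ell\to\infty}B(\ell,4)/h_\ell&=4+(6+2\omega+\omega^2)+\omega(4+2\omega+\omega^2+\omega^3)+\omega^5=11+7\omega .
\end{align*}
As $(11+7\omega)/(6+\omega)=2.3158\ldots$, this proves (\ref{twolimits}) and the theorem. \cqfd

\section{Products with a complete graph.}\label{products}

\begin{notation}
We fix an infinite connected simple transitive graph $H$ with finite degree $\Delta$, and a vertex $v_0$ of $H$.
\begin{itemize}
\item The vertices of $G_m$ are the pairs $(i,v)$ with $1\leq i\leq m$ and $v\in H$, and its root is $o=(1,v_0)$. The {\it fibre} of $v$ is $\{1,\ldots,m\}\times\{v\}$. Any two vertices of a fibre are joined by a {\it vertical} edge. If $v$ and $w$ are adjacent in $H$, then $(i,v)$ and $(i,w)$ are joined by a {\it horizontal} edge. The graph $G_m$ is transitive.
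\item The {\it pieces} of a subtree are the components left when its horizontal edges are deleted. A subtree is {\it regular} if its pieces lie in distinct fibres. Its projection is then a subtree of $H$, called its {\it skeleton}.
\item We set $L=\log m$. The symbol $o(1)$ refers to the limit $m\to\infty$, and constants may depend on $\Delta$.
\end{itemize}
\end{notation}

\subsection{Counting subtrees.}

The number of subtrees of $K_m$ of size $i\leq m$ that contain a given vertex is
\begin{equation}\label{clique}
b(i)=\binom{m-1}{i-1}i^{i-2}=m^{i-1}e^i\beta(i)\,\pi(i),\qquad{\rm where}\quad\pi(i)=\prod_{a=1}^{i-1}\Big(1-\frac am\Big).
\end{equation}
We always have $\pi(i)\leq e^{-i(i-1)/2m}$. Moreover,
\begin{equation}\label{gauss}
\pi(i)=\exp\Big(-\frac{i^2}{2m}+o(1)\Big)\qquad\mbox{uniformly for }i=O(\sqrt{mL}).
\end{equation}

Let $S$ be a subtree of $H$ rooted at $v_0$, and let $d(v)$ be the number of children of $v$ in $S$. A regular subtree containing $o$ with skeleton $S$ is built from the root as follows. Once the piece above $v$ is known, we choose for each child $w$ of $v$ the vertex of this piece from which the horizontal edge to the fibre of $w$ starts. We then choose the piece above $w$, rooted at the other end of this edge. So the number of regular subtrees with skeleton $S$ and piece sizes $(n_v;v\in S)$ is
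\begin{equation}\label{exact}
\prod_{v\in S}b(n_v)\,n_v^{d(v)}.
\end{equation}

\begin{remark}\label{conditional}
Condition $T_n$ to be regular, with a given skeleton and given piece sizes. The above construction shows that, up to isomorphism, its pieces are independent uniform rooted labelled trees. Each of them is attached to an independent uniform vertex of its parent piece.
\end{remark}

For general subtrees we use the following bound. Here $N_v$ stands for the number of vertices of the subtree in the fibre of $v$.

\begin{lemma}\label{upper}
Let $n\leq m/2$, $k\geq1$ and $Q\geq0$. Let $E$ be a set of $k$-tuples of positive integers with sum $n$ that is invariant under permutations. The number of subtrees containing $o$ that have $k$ pieces with sizes in $E$, and that satisfy $\sum_vN_v^2\geq Q$, is at most
$$2\,m^{n-1}e^n\Big(\frac{2\Delta n}m\Big)^{k-1}e^{-Q/2m}\ \frac1{k!}\sum_{(n_1,\ldots,n_k)\in E}\ \prod_{i=1}^k\beta(n_i).$$
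\end{lemma}

\noindent{\bf Proof:} Each subtree corresponds to $(n-1)!$ pairs made of a tree $\tau$ on $\{1,\ldots,n\}$ and an injective homomorphism from $\tau$ to $G_m$ that sends $1$ to $o$. Mark the $k-1$ edges of $\tau$ whose images are horizontal. By Cayley's formulas, the number of possible marked trees is
$$\frac{1}{k!}\sum_E\frac{n!}{\prod_i n_i!}\Big(\prod_in_i^{n_i-2}\Big)\,n^{k-2}\prod_in_i=(n-1)!\ \frac{n^{k-1}e^n}{k!}\sum_E\prod_i\beta(n_i).$$
Given the marked tree, there are at most $\Delta^{k-1}$ choices for the projection of the homomorphism on $H$, and this projection determines the $N_v$'s.

Now place the vertices other than $1$ one at a time, each after its parent. Suppose that $a$ vertices are already placed in the fibre of the current vertex. There are at most $m-a$ choices if the edge to its parent is not marked. Otherwise there is at most one choice, and $1\leq(2/m)(m-a)$. The number of placements is therefore at most
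$$m^{n-1}\Big(\frac2m\Big)^{k-1}\prod_{v:N_v\geq1}\pi(N_v)\leq m^{n-1}\Big(\frac2m\Big)^{k-1}e^{(n-Q)/2m}.$$
Since $e^{n/2m}\leq2$, the lemma follows. \cqfd

\subsection{The scaling limit.}\label{secphases}

Recall Aldous's theorem (\cite{Al}, see also \cite{LG}). Multiply distances in $\tau_N$ by $N^{-1/2}$ and mark a fixed number of independent uniform vertices. Then this marked space converges in distribution, for the marked Gromov-Hausdorff topology, to the Brownian tree $\cT$ marked with independent points sampled from its mass measure.

For $k\geq 1$ we define a rooted real tree $\cT^{(k)}$ as follows. Let $S_k$ be uniform among the subtrees of $H$ of size $k$ containing $v_0$. Let $(\cT_v;v\in S_k)$ be independent copies of $\cT$, with distances multiplied by $k^{-1/2}$, each rooted at a point sampled from its mass measure. Whenever $w$ is a child of $v$ in $S_k$, identify the root of $\cT_w$ with a new independent sample from the mass measure of $\cT_v$. The root of $\cT^{(k)}$ is that of $\cT_{v_0}$.

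\begin{theorem}\label{phases}
Set $x_k=3k(k+1)/2$. Let $k\geq1$ and let $n=n(m)$ satisfy $n^2/(mL)\to x\in(x_{k-1},x_k)$. The following assertions hold on $G_m$ when $m$ goes to infinity.
\begin{enumerate}
\item[{\rm(i)}] For every $\varepsilon>0$, with probability tending to $1$, $T_n$ is regular and has exactly $k$ pieces, whose sizes are all within $\varepsilon n$ of $n/k$.
\item[{\rm(ii)}] The skeleton of $T_n$ converges in distribution to $S_k$.
\item[{\rm(iii)}] $n^{-1/2}T_n$ converges in distribution to $\cT^{(k)}$ for the pointed Gromov-Hausdorff topology.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:} Set $W=m^{n-1}e^n$, $\xi=n^2/(mL)$ and
$$F(r)=\frac{3r}4+\frac x{2r}\,,\qquad r\geq1 .$$
The difference $F(r+1)-F(r)$ has the sign of $x_r-x$. So $k$ is the unique positive integer at which $F$ is minimal.

We first bound $a_n$ from below. In (\ref{exact}), take for $S$ a path with $k$ vertices starting at $v_0$, and take sizes such that $|n_i-n/k|\leq\sqrt m$ for $i<k$. There are at least $m^{(k-1)/2}$ such choices, and they satisfy $\sum_in_i^2=n^2/k+O(m)$. Since $n=m^{1/2+o(1)}$, we deduce from (\ref{borel}), (\ref{clique}) and (\ref{gauss}) that
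\begin{equation}\label{lower}
a_n\geq m^{(k-1)/2}\cdot m^{n-k}e^n\cdot m^{-3k/4}\cdot m^{-x/2k}\cdot m^{(k-1)/2+o(1)}=W\,m^{-F(k)+o(1)}.
\end{equation}

Call a piece {\it large} if its size exceeds $\sqrt m$, and {\it small} otherwise. Denote by $U(r,s)$ the number of subtrees of size $n$ containing $o$ with $r$ large pieces and $s$ small ones. Assume first that $r\geq1$. The small pieces contain at most $s\sqrt m$ vertices, so the Cauchy-Schwarz inequality gives
$$\sum_vN_v^2\geq\sum_in_i^2\geq\frac{n^2}r-2sn\sqrt m .$$
We apply Lemma \ref{upper} with $r+s$ pieces. The factor $1/(r+s)!$ absorbs the choice of the indices of the large pieces. The sum of $\beta$ over the size of each small piece is at most $1$. Given these sizes, there are at most $n^{r-1}$ choices for the large sizes, and each large size $n_i$ has $\beta(n_i)\leq m^{-3/4}$. Thus
\begin{equation}\label{Urs}
U(r,s)\leq2W\,(2\Delta\xi L)^{r-1}\,m^{-3r/4-\xi/2r}\,\zeta^s,\qquad\zeta:=\frac{2\Delta n}m\,e^{n/\sqrt m}=m^{-1/2+o(1)}.
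\end{equation}
Fix an integer $r_0>2F(k)+2$. For large $m$, the right-hand side of (\ref{Urs}) is at most $2Wm^{-r/2}\zeta^s$ for all $r$ and $s$. So the terms with $r>r_0$ add up to $O(Wm^{-F(k)-1})$. For $r\leq r_0$ the bound reads $Wm^{-F(r)+o(1)}\zeta^s$. If $r=0$, then $s\geq n/\sqrt m\to\infty$ and Lemma \ref{upper} gives $U(0,s)\leq2W(2\Delta n/m)^{s-1}$. Comparing with (\ref{lower}), we see that with probability tending to $1$, $T_n$ has $k$ large pieces and no small one.

Consider such a subtree. If some piece has $|n_i-n/k|>\varepsilon n$, then $\sum_vN_v^2\geq n^2/k+\varepsilon^2n^2$. If two pieces lie in the same fibre, then $\sum_vN_v^2\geq n^2/(k-1)\geq n^2/k+n^2/k^2$. In both cases Lemma \ref{upper} improves the bound (\ref{Urs}) on $U(k,0)$ by a fixed negative power of $m$. By (\ref{lower}), these cases have vanishing probability. This proves (i).

Let us prove (ii). For the sizes allowed in (i) and small $\varepsilon$, we have $\prod_vn_v^{d(v)}=(1+O(\varepsilon))(n/k)^{k-1}$. The sum of $\prod_vb(n_v)$ over these sizes is the same for all skeletons of size $k$. By (\ref{exact}), the probabilities of any two skeletons have ratio $1+O(\varepsilon)+o(1)$, and $\varepsilon$ is arbitrary.

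Finally, (iii) follows from (i), (ii), Remark \ref{conditional} and Aldous's theorem. Indeed, the $k-1$ horizontal edges have vanishing rescaled length, and gluing finitely many compact spaces at marked points is a continuous operation. \cqfd

\subsection{Couplings across a threshold.}\label{secjump}

In the next statement the isomorphism is not even required to preserve the root.

\begin{theorem}\label{jump}
For every $k\geq1$ there is a constant $C_k$ with the following property. Let $0<\eta\leq1/(32k(k+1))$ and set $n_\pm=\lfloor(1\pm\eta)\sqrt{x_kmL}\rfloor$. Then, for any choice of couplings of $T_{n_-}$ and $T_{n_+}$ on $G_m$,
$$\limsup_{m\to\infty}\ \bP\big(T_{n_-}\mbox{ is isomorphic to a subtree of }T_{n_+}\big)\leq C_k\sqrt\eta .$$
\end{theorem}

\noindent{\bf Proof:} The bound on $\eta$ implies $(1-\eta)^2x_k\in(x_{k-1},x_k)$ and $(1+\eta)^2x_k\in(x_k,x_{k+1})$. By Theorem \ref{phases} (i), outside an event of vanishing probability, $T_{n_-}$ has $k$ pieces of size $(1+o(1))n_-/k$ and $T_{n_+}$ has $k+1$ pieces of size $(1+o(1))n_+/(k+1)$. We argue on this event.

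A piece of $T_{n_+}$ that lies above a leaf of the skeleton is a side of $T_{n_+}$. Denote it by $P$ and denote the corresponding edge by $e$. Let $T'$ be a subtree of $T_{n_+}$ of size $n_-$. It misses at most $(2\eta+o(1))n_+$ vertices, which is less than the size of either side of $e$. So $T'$ contains $e$, and $T'\cap P$ is a side of $T'$ whose size lies between $|P|-(n_+-n_-)$ and $|P|$. Consequently, if $T_{n_-}$ is isomorphic to a subtree of $T_{n_+}$ and $m$ is large, then $T_{n_-}$ has a side $P'$ such that
$$\Big|\,\frac{|P'|}{n_-}-\frac1{k+1}\,\Big|\leq3\eta .$$

Since $1/(k+1)+3\eta<1/k$, the side $P'$ contains no whole piece of $T_{n_-}$. It is therefore cut off by a vertical edge, and it is a side of the piece that contains this edge. It occupies a proportion of this piece that is within $4k\eta$ of $u=k/(k+1)$. By Remark \ref{conditional} and Lemma \ref{sides}, the probability that one of the $k$ pieces has such a side is at most $kC(u)\sqrt{4k\eta}+o(1)$. \cqfd

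\begin{remark}
Nothing of this kind happens before the first threshold $n=\sqrt{3m\log m}$. Let $n\leq n'$ both satisfy the assumption of Theorem \ref{phases} with $k=1$. Up to events of vanishing probability, $T_n$ and $T_{n'}$ then have the shapes of uniform rooted labelled trees, and these can be nested (see \cite{LW} and Section 2 of \cite{LPS}).
\end{remark}

\section{Large subtrees of a fixed product.}\label{large}

We keep the notation of Section \ref{products} and we set $\rho=\sqrt{L/m}$. In this section $m$ is fixed and large, depending on $\Delta$ only, while the size of the subtrees goes to infinity.

\begin{theorem}\label{density}
There exists $m_0=m_0(\Delta)$ such that for every $m\geq m_0$, the set of integers $n$ for which $T_n\preceq T_{n+1}$ fails on $G_m$ has positive lower density.
\end{theorem}

Without self-avoidance, walks and trees would have growth rates close to $m$ and $em$. We first show that self-avoidance costs trees more than it costs walks. It follows that a crown at the end of a long walk has more room than a typical part of a large tree, and this contradicts Lemma \ref{necessary}.

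\subsection{Two growth rates.}

\begin{lemma}\label{rates}
If $m$ is large enough, then for all $n\geq1$ and $\ell\geq0$,
$$a_n\leq\sqrt m\,\big(em\,e^{-1.2\rho}\big)^{n-1}\qquad{\rm and}\qquad c_\ell\geq\big(m\,e^{-1.01\rho}\big)^\ell .$$
\end{lemma}

\noindent{\bf Proof:} Set $z=e^{1.2\rho-1}/m\leq1/m$ and $A_N=\sum_{n\leq N}a_nz^{n-1}$. A subtree containing $o$ is determined by the piece of $o$ and by the subtrees that hang from the horizontal edges leaving this piece. By transitivity,
$$A_{N+1}\leq\sum_{i=1}^mb(i)z^{i-1}(1+zA_N)^{\Delta i}.$$
We show by induction that $A_N\leq\sqrt m$, starting from $A_1=1$. If this holds for $N$, then $(1+zA_N)^{\Delta}\leq e^{\Delta/\sqrt m}\leq e^{0.01\rho}$, and (\ref{clique}) gives
$$A_{N+1}\leq e^{3/2}\sum_{i=1}^m\beta(i)\exp\Big(1.21\rho i-\frac{i^2}{2m}\Big).$$
The exponential is at most $e^{1.21\sqrt L}$ for $i\leq\sqrt m$, and it is at most $m^{1.21^2/2}\leq m^{0.74}$ for every $i$. By (\ref{borel}),
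$$A_{N+1}\leq e^{3/2}\big(e^{1.21\sqrt L}+2m^{0.49}\big)\leq\sqrt m .$$
This proves the first inequality.

For the second one, fix an infinite self-avoiding path of $H$ starting at $v_0$, and set $w=e^{1.01\rho}/m$. Consider the walks that follow the fibres of this path. They are made of blocks, where a block of length $i$ consists of $i-1$ vertical steps and one horizontal step. There are $m^{i-1}\pi(i)$ blocks of length $i$. Keeping only the integers $i$ such that $|i-1.01\rho m|\leq\sqrt m$, we get from (\ref{gauss})
$$\sum_im^{i-1}\pi(i)\,w^i\geq m^{-1}\cdot\sqrt m\cdot m^{1.01^2/2}\,e^{-1/2+o(1)}>1 .$$
Hence $\sum_\ell c_\ell w^\ell=\infty$. Since $c_{\ell+\ell'}\leq c_\ell c_{\ell'}$, we have $\inf_\ell c_\ell^{1/\ell}=\lim_\ell c_\ell^{1/\ell}\geq1/w$. \cqfd

\subsection{The end of a long walk.}

For a self-avoiding walk $\gamma$, let $N(\gamma)$ be the number of its vertices in the fibre of its endpoint. Let $y_\ell$ be the mean of $N(\gamma)$ over the $c_\ell$ walks with $\ell$ steps.

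\begin{lemma}\label{occup}
If $m$ is large enough, then
\begin{enumerate}
\item[{\rm(a)}] $M^{-1}\sum_{\ell=0}^{M-1}y_\ell\leq1.02\,\rho m$ for every $M\geq1$;
\item[{\rm(b)}] $y_\ell\leq m/100$ for all sufficiently large $\ell$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} A walk $\gamma$ has at most $m-N(\gamma)+\Delta$ extensions by one step. Thus
\begin{equation}\label{ratio}
\frac{c_{\ell+1}}{c_\ell}\leq m-y_\ell+\Delta\leq m\exp\Big(\frac{\Delta-y_\ell}m\Big).
\end{equation}
Take the product over $\ell<M$ and use Lemma \ref{rates}. The average in (a) is then at most $1.01\rho m+\Delta$, which proves (a).

Let us prove (b). Set $\delta=1/400$. Call a fibre {\it crowded} for $\gamma$ if it contains more than $\delta m$ vertices of $\gamma$. We discard two kinds of walks with $\ell$ steps.
\begin{itemize}
\item The walks with more than $\delta\ell$ horizontal steps. There are at most $(2\Delta)^\ell m^{(1-\delta)\ell}$ of them.
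\item The walks with more than $\delta\ell$ steps starting in crowded fibres. Denote by $q_i$ the number of unvisited neighbours of $\gamma_i$ at time $i$. If $\gamma_i$ is the $a$-th visited vertex of its fibre, then $q_i\leq m+\Delta-a$. At least half of the steps starting in a given crowded fibre have $a\geq\delta m/3$. Hence
$$\prod_{i<\ell}q_i\leq(m+\Delta)^\ell(1-\delta/4)^{\delta\ell/2}.$$
Now $\prod_iq_i^{-1}$ is the probability of $\gamma$ for the process that moves to a uniform unvisited neighbour at each step. These probabilities add up to at most $1$, so the right-hand side also bounds the number of such walks.
\end{itemize}
By Lemma \ref{rates}, if $m$ is large then both numbers are negligible compared to $c_\ell$ when $\ell$ goes to infinity.

Each remaining walk has at least $(1-2\delta)\ell$ vertical steps in fibres that are not crowded. Each such step can be replaced by two steps through an unvisited vertex of the same fibre, in at least $(1-\delta)m$ ways. A given walk with $\ell+1$ steps is obtained at most $\ell$ times, once for each interior vertex. Therefore $\liminf_\ell c_{\ell+1}/c_\ell\geq(1-3\delta)m$. By (\ref{ratio}), $\limsup_\ell y_\ell\leq3\delta m+\Delta<m/100$. \cqfd

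\subsection{Proof of Theorem \ref{density}.}

Set $i=\lceil\sqrt m\rceil$ and $j=\lfloor\rho m/10\rfloor$. For large $m$ we have $i<j$, and (\ref{borel}) gives $\beta(j)/\beta(i)=m^{o(1)}$. We consider
$$D_\ell=\log\frac{B(\ell,j)}{B(\ell,i)}-\log\frac{a_{\ell+j}}{a_{\ell+i}}\,,\qquad\ell\geq\ell_0,$$
where $\ell_0$ is such that Lemma \ref{occup} (b) holds from $\ell_0$ on.

We bound $B(\ell,i)$ by ignoring self-avoidance in the crown. Counting homomorphisms of labelled trees, we get
\begin{equation}\label{Bi}
B(\ell,i)\leq c_\ell\,a_i\leq c_\ell\,(m+\Delta)^{i-1}\frac{i^{i-2}}{(i-1)!}\leq2c_\ell\,m^{i-1}e^i\beta(i).
\end{equation}
For $B(\ell,j)$ we keep only the crowns that lie in the fibre of $\gamma_\ell$. Their number is
$$\binom{m-N(\gamma)}{j-1}j^{j-2}=m^{j-1}e^j\beta(j)\,\phi(N(\gamma)),\qquad\phi(y):=\prod_{a=0}^{j-2}\Big(1-\frac{y+a}m\Big)_+ .$$
The function $\phi$ is convex, being a product of non-negative non-increasing convex functions. We apply Jensen's inequality, then Lemma \ref{occup} (b) and the bound $-\log(1-t)\leq1.02\,t$ for $0\leq t\leq0.019$. This gives
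\begin{equation}\label{Bj}
B(\ell,j)\geq c_\ell\,m^{j-1}e^j\beta(j)\exp\Big(-1.02\Big(\frac{jy_\ell}m+\frac{j^2}{2m}\Big)\Big),\qquad\ell\geq\ell_0 .
\end{equation}
Observe that $j\rho\leq0.1L$, that $j^2/2m\leq0.005L$ and that $1.02\,(0.102+0.005)<0.11$. So (\ref{Bi}), (\ref{Bj}) and Lemma \ref{occup} (a) imply
\begin{equation}\label{crowns}
\liminf_{M\to\infty}\frac1M\sum_{\ell=\ell_0}^{M-1}\log\frac{B(\ell,j)}{B(\ell,i)}\geq(j-i)\log(em)-(0.11+o(1))L .
\end{equation}
On the other hand, the sum of the terms $\log(a_{\ell+j}/a_{\ell+i})$ over the same range telescopes, and it is at most $\sum_{n=M+i}^{M+j-1}\log a_n$. Since $(j-i)\rho=(0.1+o(1))L$, Lemma \ref{rates} implies
\begin{equation}\label{trees}
\limsup_{M\to\infty}\frac1M\sum_{\ell=\ell_0}^{M-1}\log\frac{a_{\ell+j}}{a_{\ell+i}}\leq(j-i)\log(em)-(0.12+o(1))L .
\end{equation}
The terms $o(1)$ in (\ref{crowns}) and (\ref{trees}) depend only on $m$ and $\Delta$. Thus, for $m\geq m_0(\Delta)$,
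$$\liminf_{M\to\infty}\frac1M\sum_{\ell=\ell_0}^{M-1}D_\ell>0 .$$

The sequence $(D_\ell)$ is bounded above. Indeed $a_{\ell+j}\geq a_{\ell+i}$, and $B(\ell,j)\leq a_jB(\ell,i)$ because a walk that admits a crown of size $j$ also admits one of size $i$. It follows that the set $\{\ell:D_\ell>0\}$ has positive lower density.

By Lemma \ref{necessary}, for each $\ell$ in this set there is an $n\in[\ell+i,\ell+j)$ such that $T_n\preceq T_{n+1}$ fails. A given $n$ belongs to at most $j-i$ of these intervals. The set of such $n$ therefore has positive lower density. \cqfd

\end{document}
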